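\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Rk}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Resonant rigidity of balls]{Scattering determinant at low energy and
resonant rigidity of balls in high odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ob\subset\R^n$, $n$ odd, be a smooth compact obstacle, and consider the
resonances of the Dirichlet Laplacian on its exterior. Hassell and Zworski
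proved that for $n=3$ a connected obstacle with the resonances of a ball is a
ball. Christiansen obtained the Neumann analogue in every odd dimension, but
her argument does not extend to the Dirichlet condition.

We prove that Dirichlet resonances determine the ball in all but finitely many
odd dimensions. No convexity, symmetry or connectedness of the obstacle is
assumed. The proof uses an invariant found in the low energy expansion of the
scattering determinant, the position of the first purely imaginary resonance,
and a coupling of the equilibrium measure with the uniform measure on the
sphere. The main case is $n\equiv3\pmod 4$, where the first purely imaginary
resonance of the ball is $n$-fold and its resonant states change sign.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq3$ be odd. By an \emph{obstacle} we mean the closure $\Ob$ of a
nonempty bounded open subset of $\R^n$ with smooth boundary, such that
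$\Omega=\R^n\setminus\Ob$ is connected. The obstacle itself may have several
components. With $\Delta=\sum\partial_j^2$, the Dirichlet resolvent
\[
(-\Delta-\lambda^2)^{-1}:L^2_{\rm comp}(\Omega)\to L^2_{\rm loc}(\Omega)
\]
continues meromorphically from $\operatorname{Im}\lambda>0$ to $\mathbb C$. Its
poles, counted with multiplicity, are the \emph{resonances} of $\Ob$. They take
the place of the eigenvalues of a bounded domain, and a basic inverse problem is
whether they distinguish a ball from every other obstacle.

For eigenvalues the answer follows from the first two heat invariants and the
isoperimetric inequality; see the survey \cite{DH}. This argument breaks down
for resonances, because they determine the scattering determinant only up to a
factor $\exp(ia\lambda^n+ib\lambda^{n-2})$. The volume and the total mean
curvature are therefore missing from the list of invariants. Hassell and Zworski
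\cite{HZ} showed nevertheless that Dirichlet resonances determine the ball among
connected obstacles in $\R^3$. Christiansen \cite{Ch} observed that for the
Neumann condition the behaviour at $\lambda=0$ forces $b=0$, and deduced that
Neumann resonances determine the ball in all odd dimensions. Her proof also
needs the heat invariant which is quadratic in the principal curvatures to be a
definite form. For the Dirichlet condition there are two unknown constants and
that form is indefinite, and we know of no published result of this kind for
$n\geq5$. Our main result is

\begin{theo}\label{main}
There is $n_0$ such that the following holds for every odd $n\geq n_0$. If an
obstacle $\Ob\subset\R^n$ has the same Dirichlet resonances as a ball, then
$\Ob$ is a translate of that ball.
\end{theo}

We replace the heat invariants by a nonlocal one. Let $\varphi$ be the
equilibrium potential of $\Ob$: it equals $1$ on $\Ob$, is harmonic in $\Omega$
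and vanishes at infinity. Set
\begin{equation}\label{Q}
\Cp(\Ob)=\int|\nabla\varphi|^2,\qquad
Q(\Ob)=\sup_{h\in C_c^\infty(\Omega;\R^n)}\int\big(2\varphi\dv h-|\nabla h|^2\big).
\end{equation}
We write $B$ for the closed unit ball and $|\cdot|$ for volume.

\begin{theo}\label{inv}
Let $n\geq5$ be odd. The resonances of $\Ob$ determine $2Q(\Ob)+|\Ob|$. If they
are those of $B$, then $\Cp(\Ob)\geq\Cp(B)$, with equality only if $\Ob$ is a
translate of $B$.
\end{theo}

This is proved in Section~\ref{low}. It then remains to bound the capacity from
above. As in the work of Lax and Phillips on decaying modes \cite{LP}, the
absence of resonances on a segment of the imaginary axis amounts to the
positivity of a quadratic form, here a form $F$ on densities on $\partial\Ob$.
If the capacity is too large we shall find a negative direction for $F$.

For $n\equiv1\pmod4$ the equilibrium measure is such a direction
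(Section~\ref{one}). For $n\equiv3\pmod4$ the kernel of $F$ is pointwise
positive and grows exponentially, so negativity can only come from cancellation,
which a tiny but distant piece of the obstacle might spoil. In
Section~\ref{three} we use the \emph{value} of the scattering determinant at one
imaginary point to show that most of the equilibrium measure lies near a sphere.
We prove a sharp inequality for that part, and finally show that the remaining
part has no mass.

\begin{remark}
We have not computed $n_0$, and the value given by the proof would be very
large. The odd dimensions $5\leq n<n_0$ are not settled here.
\end{remark}

\section{The scattering determinant on the imaginary axis}

From now on $n\geq5$ is odd. We put
\[
\nu=\frac{n-2}2,\qquad q=\frac n{n-2},\qquad \eps=(-1)^{(n+1)/2},\qquad
c_n=\Cp(B)=n(n-2)|B|,
\]
and $\sigma$ is the uniform probability measure on $\partial B$. The letters
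$c,C$ denote positive constants independent of $n$ and $\Ob$. Except in
Subsection~\ref{expansion}, where $n$ and $\Ob$ are fixed, the symbols $O(\cdot)$
and $o(\cdot)$ in the proofs refer to $n\to\infty$ and are uniform in $\Ob$.

\subsection{Potentials}
Let $G_0(x)=|x|^{2-n}$, let $\Rk=(k^2-\Delta)^{-1}$ on $\R^n$, $k>0$, and let
$G_k\leq G_0$ be $c_n$ times the convolution kernel of $\Rk$. For a kernel $H$
and scalar or vector measures $\alpha,\alpha'$ we write
\[
H(\alpha,\alpha')=\iint H(x-y)\,d\alpha(x)\cdot d\alpha'(y),\qquad
H[\alpha]=H(\alpha,\alpha).
\]
A compact set $\Sigma$ of positive capacity has a capacity radius $\rho_\Sigma$,
defined by $\Cp(\Sigma)=c_n\rho_\Sigma^{n-2}$, and an equilibrium probability
measure $\mu_\Sigma$. We have $G_0*\mu_\Sigma=\rho_\Sigma^{2-n}\varphi_\Sigma$,
where $0\leq\varphi_\Sigma\leq1$ and $\varphi_\Sigma=1$ holds
$\mu_\Sigma$-almost everywhere. For $\Sigma=\Ob$ we omit the subscripts; $\mu$
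is carried by $\partial\Ob$. We use the following classical facts \cite{La,PS}.
If $\Sigma\subset\partial\Ob$, then by balayage
\begin{equation}\label{sweep}
\rho_\Sigma^{n-2}\mu_\Sigma\geq\rho^{n-2}\mu|_\Sigma,\qquad
\rho^{n-2}\geq\rho_\Sigma^{n-2}\geq\mu(\Sigma)\rho^{n-2}.
\end{equation}
By the isocapacitary inequality,
$|\{\varphi_\Sigma>t\}|\leq|B|\rho_\Sigma^nt^{-q}$ for $0<t<1$. In other words,
the symmetric decreasing rearrangement of $\varphi_\Sigma$ satisfies
\begin{equation}\label{rearr}
\varphi_\Sigma^*\leq\varphi_{\rho_\Sigma B}.
\end{equation}
Finally, for a positive measure $\alpha$, Schur's test and duality give
\begin{equation}\label{schur}
G_0[f\alpha]\leq\|G_0*\alpha\|_\infty\int|f|^2d\alpha,\qquad
\int v^2d\alpha\leq c_n^{-1}\|G_0*\alpha\|_\infty\int|\nabla v|^2 .
\end{equation}

\subsection{The determinant}
Let $s_\Ob(\lambda)$ be the determinant of the scattering matrix. We need two
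known theorems.

\begin{theo}[Zworski \cite{Zw}; see also \cite{HZ,Ch}]\label{fact}
We have $s_\Ob(\lambda)=e^{g(\lambda)}P(-\lambda)/P(\lambda)$, where $P$ is the
canonical product of genus $n$ over the resonances and $g$ is a polynomial of
degree at most $n$.
\end{theo}

\begin{theo}[Melrose \cite{Me}]\label{weyl}
As $\lambda\to+\infty$,
$\frac1{2\pi i}\log s_\Ob(\lambda)\sim-(2\pi)^{-n}|B||\Ob|\lambda^n$.
\end{theo}

Let $\mathcal S(\lambda)$ be the outgoing single layer operator on $\partial\Ob$
and let $E_\lambda f(\omega)=\int_{\partial\Ob}e^{-i\lambda\omega\cdot y}f(y)\,dS$.
Writing the scattered wave as a single layer potential gives the usual
expression
\[
\Id-\tfrac i2(2\pi)^{1-n}\lambda^{n-2}E_\lambda\,\mathcal S(\lambda)^{-1}E_{-\lambda}^t
\]
for the scattering matrix; compare \cite{EP}. Taking $\lambda=ik$ and permuting
the factors in the determinant, we get
\begin{equation}\label{det}
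s_\Ob(ik)=\det\big(\Id+\eps A_\Ob(k)\big),\qquad A_\Ob(k)=G_k^{-1}T_k .
\end{equation}
Here kernels act as integral operators on $\partial\Ob$, and
\[
T_k(x)=c_n\gamma k^{n-2}\int e^{k\omega\cdot x}d\sigma(\omega),\qquad
\gamma=\frac{n|B|}{2(2\pi)^{n-1}} .
\]
The operator $A_\Ob(k)$ is trace class, and it is self-adjoint on
$H^{-1/2}(\partial\Ob)$ for the inner product $G_k(\cdot,\cdot)$.

On $L^2(\sigma)$, the kernels $G_k$ and $T_k$ act on spherical harmonics of
degree $l$ by
\[
g_l=(n-2)I_{\nu+l}(k)K_{\nu+l}(k)\leq1,\qquad t_l=(-1)^l(n-2)\pi I_{\nu+l}(k)^2 .
\]
The ratio $I_{\nu+l}/K_{\nu+l}$ increases with $k$ and decreases with $l$. Hence
the first positive zero $k_0$ of $s_B(ik)$ is characterized by
\begin{equation}\label{k0}
t_0=g_0\quad\text{if }n\equiv1\ (\mathrm{mod}\ 4),\qquad
t_1=-g_1\quad\text{if }n\equiv3\ (\mathrm{mod}\ 4).
\end{equation}
Suppose that $\Ob$ has the resonances of $B$. The eigenvalues of $\eps A_\Ob(k)$
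are real, tend to $0$ as $k\to0$, and avoid $-1$ for $k<k_0$ by
Theorem~\ref{fact}. Therefore
\begin{equation}\label{pos}
F:=G_{k_0}+\eps T_{k_0}\quad\text{satisfies}\quad F[\alpha]\geq0
\end{equation}
for all scalar or vector measures $\alpha$ of finite energy on $\partial\Ob$.

\subsection{The kernels in high dimensions}
In this subsection $n$ is large. By the uniform asymptotics of modified Bessel
functions \cite[Ch.~10]{Ol}, $k_0/\nu\to z$, where $z=0.66274\ldots$ is the root
of $\sqrt{1+z^2}=\log\big((1+\sqrt{1+z^2})/z\big)$. In particular
$k_0^2\leq0.11n^2$.

Let $Y$ be a spherical harmonic of degree $l$, normalized in $L^2(dS)$. Then
$(n-2)/g_l$ is the least value of $\int(|\nabla u|^2+k^2u^2)$ among extensions
$u$ of $Y$ to $\R^n$. The harmonic extension gives
\[
\frac{n-2}{g_l}\leq2l+n-2+\frac{k^2}{2l+n}+\frac{k^2}{2l+n-4},
\]
so that
\begin{equation}\label{gl}
g_0\geq0.81,\qquad g_l^{-1}\leq C(1+l/n)\qquad\text{for }k\leq k_0 .
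\end{equation}

Write $T_k(x)=\tau_k(|x|^2)$ and $\tau=\tau_{k_0}$. The function $\tau_k$ is
increasing and convex, since its Taylor coefficients are positive. It is
log-concave, since $\tau_k(p)=\tau_k(0)\prod_i(1+k^2p/j_{\nu,i}^2)$, the
$j_{\nu,i}$ being the positive zeros of $J_\nu$. The bounds \cite{Am}
\begin{equation}\label{amos}
\frac r{\nu+1+\sqrt{r^2+(\nu+1)^2}}\leq\frac{I_{\nu+1}(r)}{I_\nu(r)}
\leq\frac r{\nu+\sqrt{r^2+\nu^2}}
\end{equation}
show that, uniformly in $p\geq0$ and $k>0$,
\begin{equation}\label{logder}
(\log\tau_k)'(p)=\frac{(1+o(1))\,n\,(k/\nu)^2}{4\big(1+\sqrt{1+(k/\nu)^2p}\big)} .
\end{equation}
Thus $(\log\tau)'=(1+o(1))n\beta$, where
$\beta(p)=z^2/\big(4+4\sqrt{1+z^2p}\big)$ is decreasing, and
\begin{equation}\label{beta}
\beta(2)=0.04632\ldots,\quad\beta(2.2)=0.04571\ldots,\quad\beta(4.6)=0.04010\ldots
\end{equation}
At $k=k_0$ the number $t_0=T_{k_0}[\sigma]$ lies between $c$ and $C$, by
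\eqref{k0}, \eqref{gl} and \eqref{amos}. Laplace's method then gives
$n^{-1}\log\tau(2)\to-L$, where
\[
L=\max_{0\leq t<1}\Big(\int_2^{2+2t}\beta(p)\,dp+\tfrac12\log(1-t^2)\Big).
\]
Clearly $L\leq2\beta(2)^2<0.0043$, and the choice $t=0.09$ shows $L>0.0041$. So
\begin{equation}\label{tau2}
e^{-0.0043n}\leq\tau(2)\leq e^{-0.0041n}.
\end{equation}

\begin{lem}\label{kern}
Let $0.9k_0\leq k\leq k_0$.

(i) The function $\log T_k$ is convex on $\R^n$, and its Hessian is at least
$cn\Id$ for $|x|\leq3$.

(ii) Let $(X,\theta)$ be a random pair, with $\theta$ of law $\sigma$ and $X$
bounded with values in a Hilbert space, and let $(X',\theta')$ be an independent
copy. If $H$ is $T_k$ or its pointwise square $T_k^2$, then
\[
\E\big(H(\theta-\theta')|X-X'|^2\big)\geq\tfrac12H[\sigma]\,\E|X-X'|^2 .
\]
\end{lem}

\begin{proof}
(i) The Hessian is $k^2$ times the covariance of $\omega$ under the probability
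measure proportional to $e^{k\omega\cdot x}d\sigma$. On $x^\perp$ it equals
$2(\log\tau_k)'(|x|^2)\geq cn$. The component $u$ of $\omega$ along $x$ has
density proportional to $e^{k|x|u}(1-u^2)^{(n-3)/2}$. For $|x|\leq3$ its maximum
is attained in $[0,0.7]$, and on $[-0.8,0.8]$ its logarithm has second
derivative $O(n)$. The density is therefore at most $C\sqrt n$, and the variance
of $u$ is at least $c/n$.

(ii) In both cases $H$ is a positive superposition of kernels $T_{k'}$ with
$k'\leq2k$. For these, $|t_l|/t_0\leq(k'/2\nu)^2\leq1/2$ when $l\geq1$, by
\eqref{amos}. We may assume $\E X=0$. Applying this bound to the function
$\E(X\,|\,\theta)$ gives
$\E\big(H(\theta-\theta')X\cdot X'\big)\leq\frac12H[\sigma]\E|X|^2$, which is the
claim.
\end{proof}

\section{The determinant at low energy}\label{low}

\subsection{Terms of order $k^{n-2}$ and $k^n$}\label{expansion}

\begin{lem}\label{trace}
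We have $\tr A_\Ob(k)=\gamma k^{n-2}\big(\Cp(\Ob)+k^2a(k)\big)$, where
$0\leq a(k)\leq4Q(\Ob)/n$ for all $k>0$, and $a(k)\to4Q(\Ob)/n$ as $k\to0$.
\end{lem}

\begin{proof}
With $e_\omega=e^{k\omega\cdot x}$, the trace equals
$\gamma k^{n-2}\int\langle\mathcal S(ik)^{-1}e_\omega,e_{-\omega}\rangle\,d\sigma(\omega)$.
Let $e_\omega w$ be the decaying solution of $(k^2-\Delta)(e_\omega w)=0$ in
$\Omega$ with $w=1$ on $\partial\Ob$. Then $\Delta w+2k\omega\cdot\nabla w=0$,
and $\mathcal S(ik)^{-1}e_\omega=-e_\omega\partial_{\mathbf n}w$, where
$\mathbf n$ is the outer normal of $\Ob$. Both $w$ and $\nabla w$ are
$O(|x|^{(1-n)/2}e^{-k(|x|+\omega\cdot x)})$, so infinity does not contribute to
the integrations by parts below. Since
$\int_\Omega\omega\cdot\nabla w^2=-\int_{\partial\Ob}\omega\cdot\mathbf n=0$,
we obtain
\[
\langle\mathcal S(ik)^{-1}e_\omega,e_{-\omega}\rangle=\int_\Omega|\nabla w|^2
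=\Cp(\Ob)+\|\nabla u\|^2,\qquad u=w-\varphi\in\dot H^1_0(\Omega).
\]
As $n\geq5$ we have $\varphi\in L^2$, so $-\Delta h_\omega=\omega\cdot\nabla\varphi$
has a solution $h_\omega\in\dot H^1_0(\Omega)$. By \eqref{Q},
$\int\|\nabla h_\omega\|^2d\sigma=Q(\Ob)/n$. Testing
$-\Delta u=2k\omega\cdot\nabla(u+\varphi)$ against $u$ gives
\[
\|\nabla u\|^2=2k\langle\nabla h_\omega,\nabla u\rangle,
\qquad\text{hence}\qquad\|\nabla u\|\leq2k\|\nabla h_\omega\| .
\]
The equation now shows that $u/2k\to h_\omega$ weakly as $k\to0$, and so
$\|\nabla u\|^2/4k^2\to\|\nabla h_\omega\|^2$. Integration in $\omega$ finishes
the proof.
\end{proof}

The trace norm of $A_\Ob(k)$ is $O(k^{n-2})$ as $k\to0$. So \eqref{det} gives
$\log s_\Ob(ik)=\eps\tr A_\Ob(k)+O(k^{2n-4})$, and $2n-4>n$. If $\Ob$ and $\Ob'$
have the same resonances, Lemma~\ref{trace} thus identifies the polynomial left
undetermined by Theorem~\ref{fact}:
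\begin{equation}\label{ratio}
\frac{s_\Ob(ik)}{s_{\Ob'}(ik)}=\exp\Big(\eps\gamma k^{n-2}
\Big(\Cp(\Ob)-\Cp(\Ob')+\frac{4k^2}n\big(Q(\Ob)-Q(\Ob')\big)\Big)\Big).
\end{equation}
Put $k=-i\lambda$. The coefficient of $\lambda^n$ in
$\frac1{2\pi i}\log(s_\Ob/s_{\Ob'})$ is $2(2\pi)^{-n}|B|(Q(\Ob)-Q(\Ob'))$, and
Theorem~\ref{weyl} yields
\begin{equation}\label{invariant}
2Q(\Ob)+|\Ob|=2Q(\Ob')+|\Ob'| .
\end{equation}

\subsection{Two bounds for $Q$}

\begin{lem}\label{Qbounds}
We have
\[
Q(\Ob)\leq\int_\Omega\varphi^2\qquad\text{and}\qquad
Q(\Ob)\leq\frac n4\int_\Omega(\varphi^2-\varphi^{2q}).
\]
Both are equalities for balls, and $Q(B)=n|B|/(n-4)$.
\end{lem}

\begin{proof}
The first bound follows from $\int|\nabla h|^2\geq\int(\dv h)^2$. For the second,
put $w=(\varphi-\varphi^q)/2$, which is positive in $\Omega$, and denote by
primes derivatives with respect to $\varphi$. Write $h=wg$. As $\varphi$ is
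harmonic,
\[
\int|\nabla h|^2=\int\big(w^2|\nabla g|^2-ww''|\nabla\varphi|^2|g|^2\big).
\]
Insert $|\nabla g|^2\geq2\dv g-n$ and integrate by parts. The functional in
\eqref{Q} is then at most
\[
\int\Big(nw^2+2(2w'-1)w\,g\cdot\nabla\varphi+ww''|\nabla\varphi|^2|g|^2\Big)
\leq\int\Big(nw^2+\frac{(2w'-1)^2w}{|w''|}\Big),
\]
because $w''<0$. Now $(2w'-1)^2/|w''|=n\varphi^q$ and
$4w(w+\varphi^q)=\varphi^2-\varphi^{2q}$, which proves the second bound.

For $B$ both right hand sides equal $n|B|/(n-4)$. This value is attained at the
gradient field $h=\frac12(|x|^{2-n}-|x|^{-n})x\in\dot H^1_0$, whose divergence is
$\varphi_B$.
\end{proof}

\subsection{Proof of Theorem~\ref{inv}}
The first assertion is \eqref{invariant}. \emph{For the rest of the paper $\Ob$
has the resonances of $B$}; by scaling, this is the only case of
Theorem~\ref{main} to be considered.

We use the level set method of \cite{PS}. Define $y(t)$, $0<t\leq1$, by
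$|\{\varphi\geq t\}|=|B|\rho^ny(t)^{-q}$. The flux of $-\nabla\varphi$ through
each level set is $\Cp(\Ob)$. The coarea formula, the Cauchy--Schwarz inequality
and the isoperimetric inequality therefore give $y'\geq1$ almost everywhere. As
$y$ is increasing, $t\leq y(t)\leq t+y(1)-1$. Let
$e(t)=|B|\rho^n(t^{-q}-y(t)^{-q})$ be the volume missing at level $t$ in
comparison with $\rho B$. By concavity of $\eta\mapsto1-(1+\eta)^{-q}$,
\[
0\leq e(t)\leq t^{-q-1}e(1).
\]
By \eqref{invariant} and scaling,
\[
N:=2Q(\rho B)+|\rho B|-2Q(\Ob)-|\Ob|=\frac{3n-4}{n-4}|B|(\rho^n-1).
\]
Let $t_*=q^{-1/(2q-2)}$, the point where $t-qt^{2q-1}$ changes sign. The second
bound of Lemma~\ref{Qbounds} gives
\begin{equation}\label{N}
\begin{split}
N&\geq e(1)+n\int_0^1(t-qt^{2q-1})e(t)\,dt\\
&\geq e(1)\Big(1-n\int_{t_*}^1(qt^{q-2}-t^{-q})\,dt\Big)
=e(1)\Big(1-\frac{2q}{(1+\sqrt q)^2}\Big).
\end{split}
\end{equation}
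The last factor is positive, so $\rho\geq1$. If $\rho=1$, then $e(1)=0$ and
$y(t)\equiv t$. Equality then holds in the isoperimetric inequality for almost
every $t$, so these sets $\{\varphi\geq t\}$ are balls. Their intersection $\Ob$
is a ball of radius one.\qed

\subsection{The energy of the equilibrium measure}

\begin{prop}\label{energy}
For large $n$ and $k=k_0$ we have $G_k[\mu]\leq g_0-\frac14(1-\rho^{2-n})$.
\end{prop}

\begin{proof}
Let $D=\|\varphi_{\rho B}\|^2-\|\varphi\|^2$, with norms in $L^2(\R^n)$. The first
bound of Lemma~\ref{Qbounds} gives $N\geq2D-e(1)$, while $e(1)\leq(2+o(1))N$ by
\eqref{N}. Hence $D\leq4.6|B|(\rho^n-1)$. The resolvent identity, applied twice,
gives
\[
G_k[\mu]=\rho^{2-n}-c_n^{-1}\rho^{4-2n}
\big(k^2\|\varphi\|^2-k^4\langle\varphi,\Rk\varphi\rangle\big).
\]
By \eqref{rearr} and the Riesz rearrangement inequality,
$\langle\varphi,\Rk\varphi\rangle$ does not exceed its value for $\rho B$. Also
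$G_k[\mu_{\rho B}]=\rho^{2-n}G_{\rho k}[\sigma]\leq\rho^{2-n}g_0$. Consequently
\[
G_k[\mu]\leq\rho^{2-n}g_0+c_n^{-1}\rho^{4-2n}k^2D
\leq\rho^{2-n}g_0+0.52(1-\rho^{2-n}),
\]
where we used $\rho^{4-2n}(\rho^n-1)\leq1-\rho^{-n}\leq q(1-\rho^{2-n})$. We
conclude by \eqref{gl}.
\end{proof}

\section{Coupling with the sphere, and dimensions $n\equiv1\pmod4$}\label{one}

\subsection{A transport inequality}
The next proposition implies $\int|x|\,d\mu_\Sigma\geq\rho_\Sigma$, one of the
moment inequalities of Clark and Laugesen \cite{CL}. It also implies the bound
of capacity by mean width, which is a consequence of Borell's inequality
\cite{Bo}. Its proof is a two-point maximum principle, in the tradition of
\cite{Ko}.

\begin{prop}\label{couple}
For every compact $\Sigma\subset\R^n$ of positive capacity there is a random pair
$(x,\theta)$, with marginal laws $\mu_\Sigma$ and $\sigma$, such that
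$\E\,x\cdot\theta\geq\rho_\Sigma$.
\end{prop}

\begin{proof}
Capacities and equilibrium measures converge along decreasing sequences of
compact sets. So we may assume that $\Sigma$ is smoothly bounded, and by scaling
that $\rho_\Sigma=1$. Let $\Omega'$ be the unbounded component of its complement.
By Kantorovich duality it is enough to show that
$\int\psi\,d\mu_\Sigma+\int\chi\,d\sigma\geq1$ whenever
$\psi\in C(\partial\Omega')$ and $\chi\in C(\partial B)$ satisfy
$x\cdot\theta\leq\psi(x)+\chi(\theta)$. Suppose that this fails.

Let $U$ and $V$ be the harmonic extensions of $\psi$ and $\chi$ to $\Omega'$ and
$\R^n\setminus B$ which vanish at infinity. Set
\[
f(x,y)=\frac{x\cdot y}{|y|^n}-U(x)-V(y),\qquad
\Gamma=\{(x,y):x\in\overline{\Omega'},\ \varphi_\Sigma(x)=|y|^{2-n}\}.
\]
On $\Gamma$ we have $f\leq0$ when $|y|=1$, and $f\to0$ at infinity. Moreover
$|x|^{n-2}\varphi_\Sigma\to1$, $|x|^{n-2}U\to\int\psi\,d\mu_\Sigma$ and
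$|y|^{n-2}V\to\int\chi\,d\sigma$ at infinity. Taking $y$ large and $x$ on the ray
through $y$, we see that $f$ is positive somewhere on $\Gamma$.

Let $\mathcal D$ be the compact set of pairs with $x\in\overline{\Omega'}$,
$\varphi_\Sigma(x)\geq t$ and $1\geq|y|^{2-n}\geq t$. For small $t>0$ the maximum
of $f$ on $\Gamma\cap\mathcal D$ exceeds its maximum on
$\Gamma\cap\partial\mathcal D$. So for small $\eta>0$, and then large $j$,
\[
f(x,y)+\eta(|x|^2+|y|^2)-j\big(\varphi_\Sigma(x)-|y|^{2-n}\big)^2
\]
has a maximum at an interior point $(x,y)$ of $\mathcal D$.

Write $\nabla|y|^{2-n}=-a\hat y$, where $\hat y=y/|y|$ and $a>0$, and
$\nabla\varphi_\Sigma(x)=-b\xi$, where $|\xi|=1$ and $b\geq0$. Let $R$ be a
rotation in a two-plane which takes $\hat y$ to $\xi$, so that
$\tr R=n-2+2\xi\cdot\hat y$. Sum the second derivatives at $(x,y)$ in the $n$
directions $(aRe_i,be_i)$, where $(e_i)$ is an orthonormal basis. The function
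$\varphi_\Sigma(x)-|y|^{2-n}$ has zero first derivative in each of these
directions. By harmonicity the penalty term contributes nothing, and neither do
$U$ and $V$. What remains is
\[
2ab|y|^{-n}(\tr R-n\,\xi\cdot\hat y)+2n\eta(a^2+b^2).
\]
Since $\tr R-n\,\xi\cdot\hat y=(n-2)(1-\xi\cdot\hat y)\geq0$, this is positive,
which is impossible at a maximum.
\end{proof}

For such a pair we write $\delta=x-\theta$ and
$M=\E\,\theta\cdot\delta\geq\rho_\Sigma-1$. Primes on random variables denote an
independent copy. If $w$ is a function of $\theta\cdot\theta'$ and $\Psi$ is a
smooth radial function, then the average of $w\nabla\Psi(\theta-\theta')$ over
$\theta'$ is a constant multiple of $\theta$. Hence
\begin{equation}\label{linear}
\E\big(w\,\nabla\Psi(\theta-\theta')\cdot(\delta-\delta')\big)
=M\,\E\big(w\,\nabla\Psi(\theta-\theta')\cdot(\theta-\theta')\big).
\end{equation}
If $w\geq0$ and $\Psi$ is convex, the coefficient of $M$ is nonnegative. We shall
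expand convex pair energies along the coupling, as in McCann's displacement
convexity \cite{Mc}.

\subsection{Proof of Theorem~\ref{main} for $n\equiv1\pmod4$}
Let $k=k_0$ and apply Proposition~\ref{couple} to $\Ob$. Then $M\geq0$ by
Theorem~\ref{inv}. The function $T_k$ is convex, so \eqref{linear} and \eqref{k0}
give $T_k[\mu]\geq T_k[\sigma]=g_0$. By \eqref{pos} and Proposition~\ref{energy},
\[
0\leq G_k[\mu]-T_k[\mu]\leq-\tfrac14(1-\rho^{2-n}).
\]
Thus $\rho=1$, and Theorem~\ref{inv} applies.\qed

\section{Dimensions $n\equiv3\pmod4$}\label{three}

In this section $\eps=1$ and $n$ is large.

\subsection{Concentration of the equilibrium measure}

\begin{lem}\label{conc}
After a translation of $\Ob$, there is a random pair $(x,\theta)$ with marginal
laws $\mu$ and $\sigma$ such that $\E\min(|x-\theta|^2,1)\leq C/n$. Moreover
$\mu\{|x|^2\geq3.35\}\leq e^{-0.015n}$.
\end{lem}

\begin{proof}
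Since $A_B(k_0)$ has the eigenvalue $-1$, there is $k\in(0,k_0)$ at which the
Hilbert--Schmidt norm $\|A_B(k)\|_{HS}$ equals $1/2$. We use this $k$ throughout
the proof. Let $d_l$ be the dimension of the space of spherical harmonics of
degree $l$. Then $\sum d_lt_l^2/g_l^2=1/4$ and $\sum d_lt_l^2=T_k^2[\sigma]$. From
$|\nabla T_k|\leq kT_k$ we also get $\sum d_l\,l(l+n-2)t_l^2\leq k^2T_k^2[\sigma]$.
So \eqref{gl} gives
\begin{equation}\label{T2}
c\leq T_k^2[\sigma]\leq\tfrac14 .
\end{equation}
In particular $T_k(0)=\min T_k\leq1/2$. Also $k\geq0.9k_0$. Indeed, for
$|x|\leq2$ we have $T_k(x)\leq(k/k_0)^{n-2}\tau(4)\leq(k/k_0)^{n-2}e^{0.1n}$, and
$\log0.9<-0.1$.

Let $\Phi(a)=a-\log(1+a)$ for $a>-1$. By \eqref{det},
$\tr\Phi(A_\Ob)=\tr A_\Ob-\log s_\Ob(ik)$. When we insert the upper bound of
Lemma~\ref{trace} and the identity \eqref{ratio}, the unknown quantities
$\Cp(\Ob)$ and $Q(\Ob)$ cancel:
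\[
\tr\Phi(A_\Ob)\leq\gamma k^{n-2}\Big(c_n+\frac{4k^2}nQ(B)\Big)-\log s_B(ik)
\leq2T_k(0)+\tr\Phi(A_B)\leq\frac54 .
\]
Here we used $\tr A_B\geq0$, and $\Phi(a)\leq a^2$ for $|a|\leq1/2$. As
$\Phi(a)\geq\frac14\min(a^2,|a|)$, it follows that $\|A_\Ob\|_{HS}\leq C$. By
\eqref{schur} and $\rho\geq1$, the map $\iota:f\mapsto f\mu$ is a contraction
from $L^2(\mu)$ to $H^{-1/2}(\partial\Ob)$ with the inner product $G_k$. The
operator $\iota^*A_\Ob\iota$ has kernel $T_k(x-y)$. Therefore
\begin{equation}\label{HS}
T_k^2[\mu]\leq C\,T_k^2[\sigma].
\end{equation}

Take the coupling of Proposition~\ref{couple} for $\Ob$, which has $M\geq0$.
Apply Jensen's inequality with the weight $w=T_k^2(\theta-\theta')/T_k^2[\sigma]$,
and then Lemma~\ref{kern}(i) and \eqref{linear}:
\[
C\geq\log\frac{T_k^2[\mu]}{T_k^2[\sigma]}
\geq2\,\E\Big(w\log\frac{T_k(x-x')}{T_k(\theta-\theta')}\Big)
\geq cn\,\E\big(w\min(|\delta-\delta'|^2,1)\big).
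\]
The Gaussian is positive definite, so $1-e^{-|\delta-\delta'|^2}=|X-X'|^2$ for a
bounded Hilbert space valued function $X$ of $\delta$. Lemma~\ref{kern}(ii) now
gives $\E\min(|\delta-\delta'|^2,1)\leq C/n$. We fix a suitable value of
$\delta'$ and translate by it, which proves the first assertion.

Let $|y|^2\geq3.35$. With probability at least $1/4$ we have both
$y\cdot\theta\leq0$ and $|x-\theta|\leq n^{-1/4}$, and then $|y-x|^2\geq4.3$. So
\eqref{HS} gives
\[
\mu\{|y|^2\geq3.35\}\,\tau_k(4.3)^2\leq C\tau_k(4)^2 .
\]
By \eqref{logder}, \eqref{beta} and $k\geq0.9k_0$, we have
$(\log\tau_k)'\geq0.032n$ on $[4,4.3]$. The second assertion follows.
\end{proof}

From now on $k=k_0$, $G=G_{k_0}$ and $T=T_{k_0}$. We define
\[
\Sigma_0=\partial\Ob\cap\{|x|^2\leq1.04\},\qquad m=1-\mu(\Sigma_0),
\]
and write $\mu_0=\mu_{\Sigma_0}$, $\rho_0=\rho_{\Sigma_0}$. By Lemma~\ref{conc},
$m=O(1/n)$. By \eqref{sweep} we have $\mu_0\geq\mu|_{\Sigma_0}$, so $\mu_0-\mu$
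has total variation at most $2m$. Together with Proposition~\ref{energy} this
gives
\begin{equation}\label{mu0}
G_0*\mu_0\leq\rho_0^{2-n}\leq\frac1{1-m}\leq2,\qquad
G[\mu_0]\leq g_0-\tfrac14(1-\rho^{2-n})+6m .
\end{equation}
The centre of mass of $\mu_0$ is $O(n^{-1/2})$, again by Lemma~\ref{conc}. We move
the origin to this point, without changing the set $\Sigma_0$. Then
\begin{equation}\label{zones}
\begin{gathered}
|x|^2\leq1.041\ \text{ on }\Sigma_0,\qquad
|x|^2\geq1.039\ \text{ on }\partial\Ob\setminus\Sigma_0,\\
\mu\{|x|^2\geq3.4\}\leq e^{-0.015n}.
\end{gathered}
\end{equation}
For the rest of the paper, $(x,\theta)$ is the coupling of
Proposition~\ref{couple} for $\Sigma_0$. It satisfies $\E\delta=0$ and
$M\geq\rho_0-1\geq-Cm/n$. We measure the distance from the sphere by
\[
\Theta=n|M|+n\,\E|\delta|^2+m .
\]
Note that $\E|x|^2-1=2M+\E|\delta|^2=O(\Theta/n)$.

We test $F$ on the vector measure $x\mu_0$, that is, on centred coordinate
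functions as in Weinberger's argument \cite{We}. For the sphere,
$G[x\sigma]=g_1$ and $T[x\sigma]=-g_1$.

\subsection{The term $T[x\mu_0]$}

\begin{lem}\label{Tterm}
We have $T[x\mu_0]\leq-g_1-c\Theta+Cm$.
\end{lem}

\begin{proof}
Fix a smooth positive function $a$ on $\R$ with $a(u)=-u$ for $u\leq-0.001$, and
let $b(u)=a(u)+u$. Then
\[
T[x\mu_0]=\E\big(b(x\cdot x')T(x-x')\big)-\E\big(a(x\cdot x')T(x-x')\big).
\]
Let $f$ be a smooth function on the convex set $\{|x|^2,|x'|^2\leq1.041\}$ which
is invariant under simultaneous rotations of $x$ and $x'$. Taylor's formula, with
the linear term treated as in \eqref{linear}, gives
\begin{equation}\label{taylor}
|\E f(x,x')-\E f(\theta,\theta')|\leq C\sup\big(|\nabla f|+\|\nabla^2f\|\big)\,\Theta/n,
\end{equation}
where $\|\cdot\|$ is the operator norm.

On the support of $b(x\cdot x')$ we have $|x-x'|^2\leq2.084$, and
$\tau(2.084)\leq e^{-0.0002n}$ by \eqref{beta} and \eqref{tau2}. Derivatives of
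$T$ of order $j$ are bounded by $k^jT$. So the term containing $b$ is
$Z_b+o(\Theta)$, where $Z_b=o(1)$ is its value for the sphere.

Put $w=a(\theta\cdot\theta')T(\theta-\theta')$, so that $\E w=g_1+Z_b\leq2$. The
inequality $e^t\geq1+t$ shows that the term containing $a$ is at least
\[
g_1+Z_b+\E\Big(w\log\frac{a(x\cdot x')}{a(\theta\cdot\theta')}\Big)
+\E\Big(w\log\frac{T(x-x')}{T(\theta-\theta')}\Big).
\]
The first expectation is $O(\Theta/n)$, by the proof of \eqref{taylor}. By
Lemma~\ref{kern}(i) and \eqref{linear} the second is at least
\[
\kappa M+cn\,\E\big(w|\delta-\delta'|^2\big),\qquad
\kappa=2\,\E\big(w\,|\theta-\theta'|^2(\log\tau)'(|\theta-\theta'|^2)\big).
\]
Now $w\geq cT(\theta-\theta')$ and $T[\sigma]\geq c$. Lemma~\ref{kern}(ii), with
$X=\theta$ and with $X=\delta$, therefore gives $cn\leq\kappa\leq Cn$ and
$\E(w|\delta-\delta'|^2)\geq c\,\E|\delta|^2$. Since $M\geq-Cm/n$, we have
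$\kappa M\geq cn|M|-Cm$, and the lemma follows.
\end{proof}

\subsection{The term $G[x\mu_0]$}

\begin{lem}\label{Gterm}
We have $G[x\mu_0]\leq g_1-\frac14(1-\rho^{2-n})+6m+C\Theta/\sqrt n$.
\end{lem}

\begin{proof}
We first claim that, for radial $f\in C^1$,
\begin{equation}\label{radial}
\Big|\int f\,d(\mu_0-\sigma)\Big|\leq C\Lambda\Theta/n^2
\qquad\text{if }|\Delta f|\leq\Lambda\text{ on }\{|x|\leq2\}.
\end{equation}
The function $J=|x|^{2-n}-1+\nu(|x|^2-1)\geq0$ has zero Cauchy data on
$\partial B$, and $\Delta J=n(n-2)$ away from the origin. By \eqref{mu0},
evaluated at the origin, $\int J\,d\mu_0\leq C\Theta$. The divergence theorem
gives $|f'(1)|\leq\Lambda/n$. So $\tilde f=f-f(1)-\frac12f'(1)(|x|^2-1)$ satisfies
$|\Delta\tilde f|\leq2\Lambda$, and it too has zero Cauchy data. Integrating the
radial equation from $|x|=1$ gives $|\tilde f|\leq2\Lambda J/(n(n-2))$, and
\eqref{radial} follows.

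Let $H=|x|^2G$ and $\chi=G*\mu_0$. From $2x\cdot y=|x|^2+|y|^2-|x-y|^2$ we get
\begin{equation}\label{split}
G[x\mu_0]-g_1=G[\mu_0]-g_0-\tfrac12\big(H[\mu_0]-H[\sigma]\big)
+\int(|x|^2-1)\chi\,d\mu_0 .
\end{equation}
The Fourier transform shows that $H=(2n-8)\Rk G+8k^2\Rk^2G$. So $H$ is positive
definite. Also $|\Delta(H*\sigma)|\leq4n$, because $G*\sigma\leq1$,
$\Delta\Rk=k^2\Rk-\Id$, and $k^2\Rk$ is a contraction on $L^\infty$. By
\eqref{radial},
\[
H[\mu_0]-H[\sigma]\geq2\int(H*\sigma)\,d(\mu_0-\sigma)\geq-C\Theta/n .
\]

For the last term of \eqref{split}, let $u=G_0*\mu_0$, so that
$\chi=u-k^2\Rk u$. Then, $\mu_0$-almost everywhere,
\[
\chi=\rho_0^{2-n}-f-v,\qquad f=k^2\Rk\varphi_B,\quad v=k^2\Rk(u-\varphi_B).
\]
The radial function $f$ satisfies $0\leq f\leq1$ and $|\Delta f|\leq k^2$, hence
$|\nabla f|\leq k^2|x|/n$. Applying \eqref{radial} to $(f-f(1))^2$ gives
$\int(f-f(1))^2d\mu_0\leq C\Theta$.

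Next, $\|\varphi_B\|^2\leq3|B|$, and \eqref{rearr} gives
$\|u\|^2\leq\rho_0^{4-n}\|\varphi_B\|^2\leq(1+2m)\|\varphi_B\|^2$. Using
\eqref{radial} once more,
\[
\|u-\varphi_B\|^2=\|u\|^2-\|\varphi_B\|^2
-2c_n\int(-\Delta)^{-1}\varphi_B\,d(\mu_0-\sigma)\leq C|B|\Theta .
\]
Since $\|\nabla v\|\leq k\|u-\varphi_B\|$, it follows from \eqref{schur} that
$\int v^2d\mu_0\leq C\Theta$. Thus $\chi$ is within $C\Theta^{1/2}$ of a bounded
constant in $L^2(\mu_0)$. Finally, both $\int(|x|^2-1)\,d\mu_0$ and
$\int(|x|^2-1)^2d\mu_0\leq C\,\E|\delta|^2$ are $O(\Theta/n)$. So the last term of
\eqref{split} is $O(\Theta/\sqrt n)$, and \eqref{mu0} completes the proof.
\end{proof}

Adding the two lemmas and using \eqref{pos}, we arrive at
\begin{equation}\label{near}
0\leq F[x\mu_0]\leq Cm-c\Theta-\tfrac14(1-\rho^{2-n}).
\end{equation}
As $\rho\geq1$, this implies
\begin{equation}\label{small}
F[x\mu_0]\leq Cm,\qquad
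\mathbb P\big(|\delta|>n^{-1/2}\big)\leq n\,\E|\delta|^2\leq Cm .
\end{equation}

\subsection{The outer part of the obstacle}

\begin{prop}\label{nofar}
We have $m=0$.
\end{prop}

\begin{proof}
Suppose that $m>0$. By \eqref{zones}, the shells
\[
\Sigma_j=\partial\Ob\cap\{p_j\leq|y|^2\leq p_j+1/n\},\qquad
p_j=1.039+(j-1)/n,\quad j\geq1,
\]
cover $\partial\Ob\setminus\Sigma_0$. As $\sum_j1/(4j^2)<1/2$, there is $j$ with
$\mu(\Sigma_j)\geq m/(4j^2)$. If $m>e^{-0.01n}$, then by \eqref{zones} we can and
do choose it so that $p_j\leq3.4$. Write $p=p_j$, $\mu_*=\mu_{\Sigma_j}$ and
$\rho_*=\rho_{\Sigma_j}$. Since $j\leq np$, \eqref{sweep} gives
\begin{equation}\label{rhostar}
\rho_*^{n-2}\geq\frac m{4n^2p^2}.
\end{equation}

Consider the vector measure $\alpha=\hat y\,\mu_*$, where $\hat y=y/|y|$. Only
pairs with $y\cdot y'\geq0$ contribute positively to $T[\alpha]$, and for these
$|y-y'|^2\leq2p+2/n$. So
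\begin{equation}\label{Falpha}
F[\alpha]\leq4n^2p^2/m+C\tau(2p).
\end{equation}
Put $W=e^{0.0027n}\tau(p+1)$. By \eqref{beta} and \eqref{tau2},
$\tau(2.039)\geq e^{-0.0026n}$. By convexity,
$\tau(p+1)\geq\frac p2\tau(2.039)$. By log-concavity,
$\tau(2p)\leq\tau(p+1)^2/\tau(2)$. Hence
\begin{equation}\label{W}
W\geq\tfrac12p\,e^{0.0001n},\qquad\tau(2p)\leq e^{-0.001n}W^2 .
\end{equation}

We claim that
\begin{equation}\label{claim}
\iint\max(-\hat y\cdot x,0)\,T(y-x)\,d\mu_*(y)\,d\mu_0(x)\geq W .
\end{equation}
Assume this for the moment. If $\hat y\cdot x\geq0$, then $|y-x|^2\leq p+1.042$,
and $\tau(p+1.042)\leq e^{0.002n}\tau(p+1)=o(W)$ by \eqref{beta}. Also
$|G(\alpha,x\mu_0)|\leq4$ by \eqref{mu0}. Therefore $F(\alpha,x\mu_0)\leq-W/2$.
The form $F$ is nonnegative, so the Cauchy--Schwarz inequality, \eqref{small} and
\eqref{Falpha} give
\[
W^2/4\leq F[x\mu_0]\,F[\alpha]\leq C\big(n^2p^2+\tau(2p)\big).
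\]
For large $n$ this contradicts \eqref{W}.

It remains to prove \eqref{claim}. A spherical cap
$\{\theta:\omega\cdot\theta\leq-0.09\}$, $|\omega|=1$, has $\sigma$-measure
$(1-0.09^2)^{n/2}e^{o(n)}\geq e^{-0.00407n}$. We distinguish two cases.

\emph{Case 1: $m\leq e^{-0.01n}$.} Fix $y\in\Sigma_j$. By \eqref{small}, with
probability at least $\frac12e^{-0.00407n}$ we have both
$\hat y\cdot\theta\leq-0.09$ and $|\delta|\leq n^{-1/2}$. In that event
$\hat y\cdot x\leq-0.089$ and $|y-x|^2\geq p+1+0.17\sqrt p$. Since
$p+1+0.17\sqrt p\leq2.2p$ and $\sqrt p\,\beta(2.2p)\geq\beta(2.2)$, we have
\[
\tau(p+1+0.17\sqrt p)\geq e^{0.0068n}\tau(p+1).
\]
As $0.0068-0.00407>0.0027$, this proves \eqref{claim}.

\emph{Case 2: $m>e^{-0.01n}$.} Now $p\leq3.4$, and $\rho_*\geq0.98$ by
\eqref{rhostar}. Let $(y,\omega)$ be the coupling of Proposition~\ref{couple} for
$\Sigma_j$, taken independent of $(x,\theta)$. Since $|y|\leq2$ and
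$\E\,y\cdot\omega\geq0.98$, we have $y\cdot\omega\geq0.97$ with probability at
least $0.009$.

Condition on the event $\omega\cdot\theta\leq-0.09$. This event is independent
of each of the two pairs taken separately, so neither of their laws changes.
Given $(y,\omega)$, the component of $\theta$ orthogonal to $\omega$ has a
symmetric law. So $y\cdot\theta\leq-0.09\cdot0.97$ with conditional probability
at least $0.0045$. By \eqref{small}, $|\delta|\leq n^{-1/2}$ except with
conditional probability $O(1/n)$. Altogether, with unconditional probability at
least $0.004\,e^{-0.00407n}$ we have
\[
y\cdot x\leq-0.087,\qquad|y-x|^2\geq p+1.17 .
\]
As $p+1.17\leq4.6$, \eqref{beta} gives $\tau(p+1.17)\geq e^{0.0068n}\tau(p+1)$, and
\eqref{claim} follows as in Case 1.
\end{proof}

\subsection{Proof of Theorem~\ref{main} for $n\equiv3\pmod4$}
By Proposition~\ref{nofar}, inequality \eqref{near} gives $\rho\leq1$. By
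Theorem~\ref{inv}, $\Ob$ is a translate of $B$. Every requirement that $n$ be
large, here and in Section~\ref{one}, was independent of $\Ob$, so the theorem is
proved.\qed

\begin{thebibliography}{99}
\bibitem{Am} D.~E. Amos, \emph{Computation of modified Bessel functions and their
ratios}, Math. Comp. \textbf{28} (1974), 239--251.
\bibitem{Bo} C. Borell, \emph{Capacitary inequalities of the Brunn--Minkowski
type}, Math. Ann. \textbf{263} (1983), 179--184.
\bibitem{Ch} T.~J. Christiansen, \emph{Resonances and balls in obstacle
scattering with Neumann boundary conditions}, arXiv:0801.0660.
\bibitem{CL} C. Clark and R.~S. Laugesen, \emph{Balls minimize moments of
logarithmic and Newtonian equilibrium measures}, arXiv:2403.12867.
\bibitem{DH} K. Datchev and H. Hezari, \emph{Inverse problems in spectral
geometry}, in Inside Out II, MSRI Publ. \textbf{60}; arXiv:1108.5755.
\bibitem{EP} J.-P. Eckmann and C.-A. Pillet, \emph{Scattering phases and density
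of states for exterior domains}, arXiv:chao-dyn/9502002.
\bibitem{HZ} A. Hassell and M. Zworski, \emph{Resonant rigidity of $S^2$},
J. Funct. Anal. \textbf{169} (1999), 604--609.
\bibitem{Ko} N. Korevaar, \emph{Convex solutions to nonlinear elliptic and
parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983),
603--614.
\bibitem{La} N.~S. Landkof, \emph{Foundations of modern potential theory},
Springer, 1972.
\bibitem{LP} P.~D. Lax and R.~S. Phillips, \emph{Decaying modes for the wave
equation in the exterior of an obstacle}, Comm. Pure Appl. Math. \textbf{22}
(1969), 737--787.
\bibitem{Mc} R.~J. McCann, \emph{A convexity principle for interacting gases},
Adv. Math. \textbf{128} (1997), 153--179.
\bibitem{Me} R.~B. Melrose, \emph{Weyl asymptotics for the phase in obstacle
scattering}, Comm. Partial Differential Equations \textbf{13} (1988), 1431--1439.
\bibitem{Ol} F.~W.~J. Olver, \emph{Asymptotics and special functions}, Academic
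Press, 1974.
\bibitem{PS} G. P\'olya and G. Szeg\H o, \emph{Isoperimetric inequalities in
mathematical physics}, Princeton Univ. Press, 1951.
\bibitem{We} H.~F. Weinberger, \emph{An isoperimetric inequality for the
$N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5}
(1956), 633--636.
\bibitem{Zw} M. Zworski, \emph{Poisson formulae for resonances}, S\'eminaire
\'E.D.P. 1996--1997, Exp.~XIII, \'Ecole Polytechnique.
\end{thebibliography}
\end{document}
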